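# The cactus group acts faithfully on crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the crystal commutor satisfies no relations other than the cactus relations: a nontrivial pure cactus element of length $\ell$ acts nontrivially on a tensor product of $\mathfrak{sl}_{\ell+1}$-crystals. It follows that Drinfeld's unitarization embeds the cactus group in the completed braid group. It also follows that $\pi_1(\overline M_{0,n}(\mathbb R))$ is residually torsion-free nilpotent, hence bi-orderable. The proof iterates the root-forgetting principle of Frieden, Pylyavskyy and Rybnikov.

## 1. Introduction

The cactus group $J_n$ has generators $s_{[i,j]}$, $1\le i<j\le n$, and relations
$$s_I^2=1,\qquad s_Is_K=s_Ks_I\ \ (I\cap K=\emptyset),\qquad s_Is_Ks_I=s_{\bar K}\ \ (K\subset I),$$
where $\bar K$ is the mirror image of $K$ in $I$. We put $s_I=1$ if $|I|\le1$. Sending $s_I$ to the reversal of $I$ defines a map $J_n\to\mathfrak S_n$. Its kernel is the pure cactus group $PJ_n=\pi_1(\overline M_{0,n+1}(\mathbb R))$ [DJS, HK].

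The group $J_n$ acts on $n$-fold tensor products of quantum group modules [Dr] and of crystals [HK]. Kamnitzer and Tingley [KT, closing questions] asked about the quotients through which these actions factor. We settle the general form of this problem: is there any further relation that holds for all crystals?

### Previous results

Further relations are known for restricted families. On tensor products of one-row crystals, $J_n$ acts through the Berenstein–Kirillov group, in which $(s_{[1,2]}s_{[2,3]})^3=1$ [BK, CGP]. The same relation holds on all $\mathfrak{sl}_2$-crystals [Bo]. Frieden, Pylyavskyy and Rybnikov [FPR] found the Dynkin-reversal relations on invariant tensors, and identified the resulting quotient with Henriques's big cactus group. I know of no earlier faithfulness result for these crystal actions when $n\ge4$.

A related problem comes from the study of completions of $PJ_n$ begun by Etingof, Henriques, Kamnitzer and Rains [EHKR]. Let $\widehat{\mathrm{Br}}_n$ be the braid group with its pure subgroup replaced by the rational prounipotent completion. Drinfeld's formula $c_{X,Y}(c_{Y,X}c_{X,Y})^{-1/2}$, which turns a braiding $c$ into a commutor, defines a homomorphism $\Xi_n:J_n\to\widehat{\mathrm{Br}}_n$ over $\mathfrak S_n$. The best earlier results are these.

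- Khoroshkin and Willwacher [KW] proved that $\Xi_n$ induces an injection of Malcev Lie algebras. This leaves open whether $PJ_n$ embeds in its own Malcev completion, that is, whether it is residually torsion-free nilpotent.
- Mostovoy [Mo] proved the conjecture of [EHKR] that $PJ_n$ is residually nilpotent. He obtained residual torsion-free nilpotence for a subgroup of index $2^{2^n-n(n+1)/2-1}$.

Mostovoy's two properties do not imply residual torsion-free nilpotence of the whole group, as the Klein bottle group shows.

### New results

**Theorem A.** Let $1\ne g\in PJ_n$ be a product of $\ell$ generators, and let $m\ge\ell+1$. Then $g$ acts nontrivially on some tensor product $B(\lambda_1)\otimes\dots\otimes B(\lambda_n)$ of $\mathfrak{sl}_m$-crystals.

An element that is not pure permutes the factors nontrivially. So $J_n$ acts faithfully on the family of all $n$-fold tensor products of type $A$ crystals.

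**Theorem B.** For $N\ge3$, an element of $J_N$ acts trivially on all invariant tensors of type $A$ crystals if and only if it lies in the normal closure of the Dynkin-reversal relators. Thus the relations of [FPR] are complete.

**Theorem C.** For every $n$, the map $\Xi_n:J_n\to\widehat{\mathrm{Br}}_n$ is injective, and $PJ_n$ is residually torsion-free nilpotent. In particular $PJ_n$ is bi-orderable, and is residually a finite $p$-group for every prime $p$.

The rank in Theorem A grows with $g$. We do not determine the kernel for a fixed $m\ge3$.

### Method

The key idea comes from [FPR]: on invariant tensors, or rectangular tableaux, the distinguished marked point (the root) can be forgotten. We combine it with the operation of deleting a long first row from a tableau. This operation lowers the rank by one and creates a new tensor factor in each gap between the old ones. If what remains is a rectangle, we may forget the old root, make one of the new factors the root, and repeat. We show that a nontrivial relation of length $\ell$ cannot survive $\ell$ rounds.

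## 2. Standard facts

In a product, the rightmost factor acts first. By [CGP], $J_N$ is generated by involutions $t_1,\dots,t_{N-1}$ such that $t_it_j=t_jt_i$ for $|i-j|>1$ and
$$s_{[1,j]}s_{[1,j+1]}=t_jt_{j-1}\cdots t_1\qquad(0\le j<N).\tag{1}$$
The permutation of $t_i$ is $(i,i+1)$, and $s_{[1,j]}$ is a word in $t_1,\dots,t_{j-1}$.

### Crystals

An $\mathfrak{sl}_m$-crystal means a disjoint union, possibly infinite, of crystals $B(\lambda)$ of finite-dimensional irreducible modules. Its *invariants* $\operatorname{Inv}(B)$ are its one-element components. The Schützenberger involution $\xi$ preserves each component and exchanges $e_i$ with $f_{m-i}$. In the action of [HK], the generator $s_{[i,j]}$ makes the replacement
$$b_i\otimes\dots\otimes b_j\ \longmapsto\ \xi\big(\xi b_j\otimes\dots\otimes\xi b_i\big).\tag{2}$$
For two factors this is the *commutor*. The action is by crystal isomorphisms. It is natural with respect to isomorphisms and inclusions of unions of components. We use four consequences.

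**(F1)** One-element factors can be deleted. A reversal then becomes the reversal of the remaining factors of its interval.

**(F2)** Relabelling the crystal operators by $i\mapsto m-i$ in all factors does not change the action. It turns $B(d\varpi_1)$ into its dual $B(d\varpi_{m-1})$.

**(F3)** Suppose each factor $B_a$ is itself a tensor product of *atoms*. Then $s_{[i,j]}$ acts by first reversing the atoms of each of $B_i,\dots,B_j$ separately, and then reversing all the atoms of $B_i\otimes\dots\otimes B_j$.

To see this, let $\Theta$ reverse the order of the atoms and apply $\xi$ to each. The reversal of atoms is $\mathrm{rev}=\xi\Theta$. All three maps are involutive, so $\xi=\Theta\circ\mathrm{rev}$. Substitute this for the inner occurrences of $\xi$ in (2).

**(F4)** Let $g\in PJ_n$ and $X=B_1\otimes\dots\otimes B_n$, and let $\mu^*$ be the weight dual to $\mu$. Then $g\otimes\mathrm{id}$ fixes $\operatorname{Inv}(X\otimes B(\mu^*))$ pointwise if and only if $g$ fixes pointwise every component of $X$ isomorphic to $B(\mu)$.

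Indeed, each such component contributes exactly one invariant, the other components contribute none, and $B(\mu)$ has no nontrivial automorphism.

We use the tensor convention compatible with row insertion. The opposite convention changes the action by $s_{[i,j]}\mapsto s_{[n+1-j,n+1-i]}$, so Theorem A does not depend on this choice.

### Tableaux

Let $\mathsf R_m=\bigsqcup_{d\ge0}B(d\varpi_1)$ be the crystal of weakly increasing words in $1,\dots,m$. Every $B(\lambda)$ occurs as a component of $\mathsf R_m^{\otimes m}$.

Under RSK, the components of $\mathsf R_m^{\otimes N}$ are indexed by their recording tableaux $Q$. These are the semistandard tableaux with entries at most $N$ and at most $m$ rows. The component of $Q$ is $B(d\varpi_1)$ exactly when $Q$ has shape $(c+d,c^{m-1})$ for some $c\ge0$. In particular, invariants correspond to rectangles $(c^m)$.

The element $t_i$ acts on $Q$ as the $i$-th Bender–Knuth involution. We recall why. Reverse-complementation evacuates both RSK tableaux [Fu, App. A.1], whereas $\xi$ evacuates only the insertion tableau. So $s_{[1,j]}$ preserves the insertion tableau of the first $j$ words. It therefore evacuates the subtableau of $Q$ with entries at most $j$, and fixes the rest of $Q$. By [BK], these partial evacuations and the Bender–Knuth involutions satisfy (1).

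Explicitly, let $\lambda^i$ be the shape formed by the entries at most $i$. Then $t_i$ changes only $\lambda^i$, by
$$\lambda^i_a\longmapsto\min(\lambda^{i+1}_a,\lambda^{i-1}_{a-1})+\max(\lambda^{i-1}_a,\lambda^{i+1}_{a+1})-\lambda^i_a,\qquad \lambda^{i-1}_0:=\infty.\tag{3}$$
It exchanges the multiplicities of the entries $i$ and $i+1$.

## 3. Forgetting the root

Let $N\ge3$ and $r=s_{[1,N]}$. Let $\bar J_N$ be the quotient of $J_N$ by the *Dynkin-reversal relations*
$$r\,t_i\,r=t_{N-i}\qquad(1\le i<N).$$
The map to $\mathfrak S_N$ descends to $\bar J_N$. For $0\le a\le N$ put
$$\sigma_a=s_{[1,N-a]}\,r\,s_{[1,a]}=r\,s_{[a+1,N]}\,s_{[1,a]},\qquad p=\sigma_1=t_{N-1}\cdots t_1.$$
Note that $\sigma_0=\sigma_N=1$ and $pr=s_{[1,N-1]}$.

**Lemma 3.1.** In any quotient of $J_N$, the Dynkin-reversal relations hold if and only if $\sigma_a=p^a$ for $0\le a\le N$.

*Proof.* For $0\le a<N$, equation (1) gives
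$$\sigma_{a+1}\sigma_a^{-1}=s_{[1,N-a-1]}\,(r\,t_1\cdots t_a\,r)\,s_{[1,N-a]},$$
$$p=s_{[1,N-a-1]}\,(t_{N-1}\cdots t_{N-a})\,s_{[1,N-a]}.$$
The second line uses that $s_{[1,N-a-1]}$ commutes with $t_{N-a},\dots,t_{N-1}$. So $\sigma_{a+1}=p\sigma_a$ if and only if $rt_1\cdots t_ar=t_{N-1}\cdots t_{N-a}$. Taken over all $a$, these equations are equivalent to the Dynkin-reversal relations. ∎

**Theorem 3.2** ([FPR, Theorem 8.1]). For every $\mathfrak{sl}_m$-crystal $B$, the action of $J_N$ on $\operatorname{Inv}(B^{\otimes N})$ factors through $\bar J_N$.

*Proof.* We include a short version of the argument of [FPR]. For $B=\mathsf R_m$, the invariants are rectangular tableaux. On a rectangle, evacuation is rotation by $180^\circ$ followed by complementing the entries, and this conjugates $t_i$ to $t_{N-i}$.

Now let $B=\mathsf R_m^{\otimes m}$. By (F3), $\sigma_a$ acts as the commutor of the first $a$ factors with the remaining ones. So it acts as $\sigma_{ma}\in J_{mN}$ does on the atoms. By the first case and Lemma 3.1, we get $\sigma_a=\sigma_1^a$ on invariants. Lemma 3.1 gives the theorem for this $B$, and naturality gives it in general. ∎

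Identify $\{1,\dots,N\}$ with the cycle $\mathbb Z/N$, and let $\mathbb D_N\subset\mathfrak S_N$ be its dihedral group.

**Lemma 3.3.** The subgroup $\langle p,r\rangle\subset\bar J_N$ maps isomorphically onto $\mathbb D_N$; we identify the two. For every nonempty proper cyclic interval $I$ there is an element $s_I\in\bar J_N$ whose permutation reverses $I$. These elements agree with the usual ones for ordinary intervals, and
$$\delta s_I\delta^{-1}=s_{\delta I}\quad(\delta\in\mathbb D_N),\qquad s_{I^c}\in\mathbb D_N\,s_I.\tag{4}$$

*Proof.* We have $p^N=r^2=(pr)^2=1$. The permutations of $p$ and $r$ are $x\mapsto x-1$ and $x\mapsto N+1-x$. This proves the first statement.

For $1\le l<N$ and $a\in\mathbb Z/N$, define $s_{p^a[1,l]}=p^as_{[1,l]}p^{-a}$. The cactus relations give $ps_{[i,j]}p^{-1}=s_{[i-1,j-1]}$ for $i\ge2$, so this agrees with the old notation. Equivariance under $p$ holds by definition. Equivariance under $r$ follows from $rs_{[1,l]}r=s_{[N+1-l,N]}$ and $rpr=p^{-1}$. Finally, $s_{[l+1,N]}s_{[1,l]}=r\sigma_l=rp^l\in\mathbb D_N$, and we may conjugate this by powers of $p$. ∎

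## 4. Deleting the first row

The defining relations show that the following maps are homomorphisms:
$$\partial:J_M\to J_{M-1},\quad s_{[i,j]}\mapsto s_{[i,j-1]};\qquad\quad \iota:J_N\to J_{2N-1},\quad s_{[i,j]}\mapsto s_{[2i-1,2j-1]}.$$
By (1), $\partial t_1=1$ and $\partial t_i=t_{i-1}$ for $i\ge2$. The permutation action underlying $\partial$ appears in Lim and Yacobi's study of hook shapes [LY].

Call a tableau $T$ with entries at most $M$ *wide* if each of $1,\dots,M$ occurs at least as many times as the length of the second row. This property is preserved by $J_M$. Let $T^\downarrow$ be obtained from $T$ by deleting the first row and subtracting $1$ from all entries.

**Lemma 4.1.** If $T$ is wide and $h\in J_M$, then $(hT)^\downarrow=\partial(h)\,T^\downarrow$. Every tableau $U$ with entries at most $M-1$ equals $T^\downarrow$ for some wide $T$.

*Proof.* It suffices to take $h=t_i$. The involution $t_1$ changes only the first row. For $i\ge2$, formula (3) in rows $a\ge2$ is the formula for $t_{i-1}$ on $T^\downarrow$, except that for $a=2$ the term $\lambda_1^{i-1}$ appears in place of $\infty$. This makes no difference, since wideness gives $\lambda_1^{i-1}\ge\lambda^1_1\ge\lambda_2^{i+1}$.

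For the last statement, add $1$ to the entries of $U$ and put the row $1^b2^b\cdots M^b$ on top, with $b$ large. ∎

**Proposition 4.2.** Let $m,N\ge2$ and $g\in PJ_N$. Suppose that, in every tensor product of $N$ $\mathfrak{sl}_m$-crystals, $g$ fixes pointwise all components isomorphic to $B(d\varpi_1)$, for all $d\ge0$. Then $\iota(g)$ is pure. If $m\ge3$, then $\iota(g)$ also fixes pointwise
$$\operatorname{Inv}\big(B_1\otimes\mathsf R_{m-1}\otimes B_2\otimes\mathsf R_{m-1}\otimes\dots\otimes\mathsf R_{m-1}\otimes B_N\big)$$
for all $\mathfrak{sl}_{m-1}$-crystals $B_1,\dots,B_N$.

*Proof.* Put $M=mN$ and $K_a=[(a-1)m+1,\,am]$. In a word for $g$, replace each letter $s_{[i,j]}$ by
$$s_{K_i\cup\dots\cup K_j}\;s_{K_i}\cdots s_{K_j}.\tag{5}$$
Call the result $\tilde g\in J_M$. By (F3), $\tilde g$ acts on $\mathsf R_m^{\otimes M}$ as $g$ acts on $(\mathsf R_m^{\otimes m})^{\otimes N}$. So $\tilde g$ fixes all tableaux of shapes $(c+d,c^{m-1})$. By Lemma 4.1, $\partial\tilde g$ fixes all tableaux of rectangular shapes $(c^{m-1})$ with entries at most $M-1$.

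Put $K'_a=K_a\setminus\{am\}$, and divide $[1,M-1]$ into the $2N-1$ blocks
$$K'_1,\ \{m\},\ K'_2,\ \{2m\},\ \dots,\ K'_N.$$
The image of (5) under $\partial$ is
$$s_{[(i-1)m+1,\;jm-1]}\;s_{K'_i}\cdots s_{K'_j}.\tag{6}$$
It permutes these blocks as $s_{[2i-1,2j-1]}$ does.

Taking $c=1$ shows that the permutation of $\partial\tilde g$ preserves every $(m-1)$-element subset of $[1,M-1]$. Since $1\le m-1<M-1$, this permutation is trivial. Hence $\iota(g)$ is pure.

Let $m\ge3$ and $A=\mathsf R_{m-1}^{\otimes(m-1)}$. By (F3) and (6), $\partial\tilde g$ acts on
$$\mathsf R_{m-1}^{\otimes(M-1)}=A\otimes\mathsf R_{m-1}\otimes A\otimes\dots\otimes A$$
as $\iota(g)$ does. The invariants are the rectangles $(c^{m-1})$, so they are fixed. Every irreducible $\mathfrak{sl}_{m-1}$-crystal occurs in $A$, and naturality finishes the proof. ∎

## 5. Necklaces and probes

### Loops

We use the combinatorics of the associahedral tiling of $\overline M_{0,N}(\mathbb R)$ [De, DJS], but no topology is needed.

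Let $E$ be a set of size $N\ge4$. A *necklace* is a cycle graph with vertex set $E$, and its edges are called *gaps*. A *split* is a partition $\{X,Y\}$ of $E$ into two *sides*, each of size at least $2$.

Suppose $X$ and $Y$ are arcs of a necklace. The split then *cuts* the two gaps $\{x,y\}$ and $\{x',y'\}$ that join them, where $x,x'\in X$ and $y,y'\in Y$. The *flip* along the split replaces these gaps by $\{x,y'\}$ and $\{x',y\}$. Equivalently, it reverses either one of the sides.

A *path* of length $L$ consists of necklaces $C_0,\dots,C_L$ and splits $\Sigma_1,\dots,\Sigma_L$, where $C_t$ is the flip of $C_{t-1}$ along $\Sigma_t$. It is a *loop* if $C_L=C_0$.

A *placement* of a necklace is a graph isomorphism $\phi$ onto the cycle $\mathbb Z/N$. A *reading* of a path starts from a placement of $C_0$ and performs the flips in order, using two kinds of moves:

- replace $\phi$ by $\delta\phi$ for some $\delta\in\mathbb D_N$, and record $\delta$;
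- perform the next flip by reversing $I=\phi(X)$, for either side $X$, and record $s_I$.

The *value* of the reading is the product in $\bar J_N$ of the recorded elements, with later ones on the left.

**Lemma 5.1.** The value depends only on the path and on the initial and final placements.

*Proof.* Choose a side of each split in advance. By (4), without changing the value, we can arrange that the chosen sides are the ones reversed, and then collect all dihedral moves into one at the end. That move is determined by the final placement. ∎

A loop and a placement $\phi$ of $C_0$ therefore define a pure element $h(\phi)\in\bar J_N$, the value of any reading from $\phi$ to $\phi$. It satisfies $h(\delta\phi)=\delta h(\phi)\delta^{-1}$.

We say that the loop *acts trivially* on a family of crystals $(B_e)_{e\in E}$ if $h(\phi)$ fixes
$$\operatorname{Inv}\big(B_{\phi^{-1}(1)}\otimes\dots\otimes B_{\phi^{-1}(N)}\big)$$
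pointwise. By Theorem 3.2, applied to the disjoint union of the $B_e$, this is well defined and independent of $\phi$.

Any $\rho\in E$ can now serve as a root. Choose $\phi$ with $\phi(\rho)=N$, and always reverse the side not containing $\rho$. At time $t$ this side occupies an interval $I_t\subset[1,N-1]$. The final placement is either $\phi$ or its image under the reflection $pr=s_{[1,N-1]}$. So $h(\phi)$ is the image of
$$g_\rho=s_{[1,N-1]}^{\,\epsilon}\,s_{I_L}\cdots s_{I_1}\in PJ_{N-1},\qquad\epsilon\in\{0,1\}.\tag{7}$$

Two splits are *compatible* if a side of one is contained in a side of the other. A loop is *reduced* if there are no $t<t'$ such that $\Sigma_t=\Sigma_{t'}$ and every $\Sigma_u$ with $t<u<t'$ is compatible with $\Sigma_t$. Compare the lean words of [Mo].

**Lemma 5.2.** Let $1\ne g\in PJ_n$ be a product of $\ell$ generators. Then $g=g_\infty$ for a reduced loop on $\{1,\dots,n,\infty\}$ of length $L$, with $1\le L\le\ell$.

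*Proof.* Necessarily $n\ge3$. Moving all occurrences of $s_{[1,n]}$ to the left puts $g$ in the form (7), with at most $\ell$ proper intervals. Starting from the order $1,\dots,n,\infty$, this word defines a loop. Take a shortest loop with this initial placement and with $g_\infty=g$. It has positive length because $g\neq1$.

Two splits are compatible exactly when their sides not containing $\infty$ are nested or disjoint. By the cactus relations, consecutive compatible flips can be interchanged without changing $g_\infty$, and consecutive equal flips can be cancelled. So a shortest loop is reduced. ∎

### Probes

Fix a loop on $E$. A *probe* is a path on $E\sqcup\{w\}$ that becomes the given loop when the extra point $w$ is deleted. We denote the probe itself by $w$. It is described by:

- the gap $w(t)$ of $C_t$ in which $w$ lies, for $0\le t\le L$;
- the side $Z_t(w)$ of $\Sigma_t$ to which $w$ is added, for $1\le t\le L$.

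If $\Sigma_t$ does not cut $w(t-1)$, then $Z_t(w)$ must be the side containing that gap. Otherwise either side may be chosen. The probe is *closed* if $w(L)=w(0)$.

For a side $Z$ of $\Sigma_t$, define a bijection $\tau_t^Z$ from the gaps of $C_{t-1}$ to the gaps of $C_t$. It fixes each uncut gap, and sends each cut gap to the new gap with the same endpoint in $Z$. Every probe satisfies
$$w(t)=\tau_t^{Z_t(w)}\big(w(t-1)\big).$$

For $\rho\in E$, let $Z_t(\rho)$ be the side containing $\rho$. Now let $\rho$ be either an element of $E$ or a probe, and let $\gamma$ be a gap of $C_0$. Define $\rho*\gamma$ to be the probe that starts in $\gamma$ and chooses the side $Z_t(\rho)$ whenever its gap is cut. Its gap moves by the bijections $\tau_t^{Z_t(\rho)}$.

For $k\ge2$, call a probe $w$ *$k$-trivial* if it is closed and, as a loop on $E\sqcup\{w\}$, acts trivially on every family of $\mathfrak{sl}_k$-crystals with $B_w=\mathsf R_k$. Call it *$1$-trivial* if it is closed.

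**Proposition 5.3.** Let $k\ge2$. The probe $\rho*\gamma$ is $(k-1)$-trivial in each of the following cases.

- (a) $\rho$ is a $k$-trivial probe and $\gamma\ne\rho(0)$.
- (b) The given loop acts trivially on all families of $\mathfrak{sl}_k$-crystals, and $\rho\in E$ is not an endpoint of $\gamma$.

*Proof.* In case (a), apply (7) to the loop on $E\sqcup\{\rho\}$ with root $\rho$. This gives $g=g_\rho\in PJ_N$. By (F2), that loop also acts trivially whenever $\rho$ carries $B(d\varpi_{k-1})$. By (F4), $g$ satisfies the hypothesis of Proposition 4.2 with $m=k$.

In case (b), (F4) shows that $g_\rho\in PJ_{N-1}$ acts trivially on all tensor products of $\mathfrak{sl}_k$-crystals. Its image $g\in PJ_N$ therefore satisfies the same hypothesis.

In both cases $E$ occupies the positions $1,\dots,N$, and
$$g=s_K^{\,\epsilon}\,s_{I_L}\cdots s_{I_1}.$$
Here $I_t$ is occupied by the side opposite to $Z_t(\rho)$. We have $K=[1,N]$ in case (a) and $K=[1,N-1]$ in case (b). By the hypothesis on $\gamma$, this gap lies between two positions $a,a+1\in K$.

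Now put $E$ in the odd positions of $[1,2N-1]$ and put markers in the even positions. Apply $\iota(g)$ letter by letter, and follow the marker $w$ that starts at position $2a$. The letter $\iota(s_{I_t})$ reverses the side opposite to $Z_t(\rho)$, together with the markers strictly inside it. So $w$ moves exactly as the probe $\rho*\gamma$.

By Proposition 4.2, $\iota(g)$ is pure, so $w$ ends at position $2a$. This position lies in the interval reversed by $\iota(s_K)$. If $\epsilon=1$, then $w$ therefore also lay in that interval just before the last letter.

Discard all markers except $w$. We obtain a word in $J_{N+1}$. Its last letter, if $\epsilon=1$, is $s_{[1,N+1]}$ in case (a) and $s_{[1,N]}$ in case (b). Both belong to $\mathbb D_{N+1}\subset\bar J_{N+1}$. So this word is a reading of the path $\rho*\gamma$ whose initial and final placements coincide. In particular, $\rho*\gamma$ is closed.

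If $k\ge3$, apply the second assertion of Proposition 4.2, with the empty word on each discarded marker. By (F1), the value of our reading fixes all $\mathfrak{sl}_{k-1}$-invariants when $w$ carries $\mathsf R_{k-1}$. ∎

## 6. Proof of Theorem A

Two probes $v,w$ *fork at time $t$* if $v(0)=w(0)$, $Z_u(v)=Z_u(w)$ for all $u<t$, and $Z_t(v)\ne Z_t(w)$.

**Lemma 6.1.** Suppose the loop is reduced, and let $v,w$ be closed probes that fork at time $t$. Then there is a gap $\gamma\ne v(0)$ of $C_0$ such that $v*\gamma$ and $w*\gamma$ fork at some time $t'$ with $t<t'\le L$.

*Proof.* Write $\Sigma_t=\{X,Y\}$. The gap $v(t-1)=w(t-1)$ is cut by $\Sigma_t$, and the probes choose opposite sides. So $v(t)$ and $w(t)$ are the two distinct gaps of $C_t$ that join $X$ to $Y$.

If $Z_u(v)=Z_u(w)$ for all $u>t$, the probes would move by the same bijections from then on, giving $v(L)\ne w(L)$. This is impossible, since both are closed and $v(0)=w(0)$. Let $t'>t$ be the least time with $Z_{t'}(v)\ne Z_{t'}(w)$.

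*Claim.* For $t\le u<t'$, the sets $X$ and $Y$ are arcs of $C_u$ joined by the gaps $v(u)$ and $w(u)$, and $\Sigma_u$ is compatible with $\Sigma_t$.

This holds for $u=t$. Let $t<u<t'$ and assume it for $u-1$. Let $Z'$ be the side of $\Sigma_u$ opposite to $Z_u(v)=Z_u(w)$. Neither $v(u-1)$ nor $w(u-1)$ has both endpoints in the arc $Z'$. Hence $Z'\subset X$ or $Z'\subset Y$, which gives compatibility. Perform the flip by reversing $Z'$ in place. This preserves the sets of positions occupied by $X$ and $Y$, and it moves neither probe. The claim follows.

Since the loop is reduced, $\Sigma_{t'}\ne\Sigma_t$. A split into arcs is determined by the two gaps it cuts. So $\Sigma_{t'}$ cuts a gap
$$\gamma_{t'-1}\notin\{v(t'-1),\,w(t'-1)\}.$$
Define $\gamma_{u-1}=(\tau_u^{Z_u(v)})^{-1}(\gamma_u)$ for $u=t'-1,\dots,1$, and put $\gamma=\gamma_0$. These are the bijections that move $v$, so $\gamma\ne v(0)$.

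For $t<u<t'$ they also move $w$. Hence $\gamma_t\notin\{v(t),w(t)\}$, which means that $\gamma_{t-1}=\gamma_t$ is not cut by $\Sigma_t$.

It follows that $v*\gamma$ and $w*\gamma$ both pass through $\gamma_0,\dots,\gamma_{t'-1}$ and take the same sides before time $t'$. Indeed, at time $t$ their gap is not cut, and at every other time $u<t'$ we have $Z_u(v)=Z_u(w)$. At time $t'$ their gap is cut, and they choose the different sides $Z_{t'}(v)$ and $Z_{t'}(w)$. ∎

*Proof of Theorem A.* Suppose that $g$ acts trivially on all tensor products of irreducible $\mathfrak{sl}_m$-crystals. Take the reduced loop given by Lemma 5.2, so that $1\le L\le m-1$. By (7), it acts trivially on all families of $\mathfrak{sl}_m$-crystals.

Let $\Sigma_1=\{X,Y\}$ cut the gap $\gamma=\{x,y\}$, with $x\in X$ and $y\in Y$. Choose $e\in X\setminus\{x\}$ and $e'\in Y\setminus\{y\}$. The probes $e*\gamma$ and $e'*\gamma$ fork at time $1$. They are $(m-1)$-trivial by Proposition 5.3(b).

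Apply Lemma 6.1 and Proposition 5.3(a) repeatedly. For each $j=1,\dots,L$, we obtain two $(m-j)$-trivial probes that fork at a time at least $j$. For $j=L$ they are closed and fork at time $L$. Lemma 6.1 then gives a time $t'$ with $L<t'\le L$, a contradiction. ∎

## 7. Consequences

*Proof of Theorem B.* By Theorem 3.2, it remains to show that $\bar J_N$ acts faithfully on invariants. Let $h\in\bar J_N$ act trivially. It fixes the one-column tableaux in $\operatorname{Inv}(\mathsf R_2^{\otimes N})$, so its permutation preserves every two-element subset. Since $N\ge3$, $h$ is pure.

Let $H$ be the image of $J_{N-1}$ in $\bar J_N$. For a proper cyclic interval $I$, either $I$ or $I^c$ avoids $N$, so $s_I\in\mathbb D_NH$ by (4). Again by (4), the set $\mathbb D_NH$ is stable under left multiplication by every generator. Hence $\bar J_N=\mathbb D_NH$.

Write $h=\delta h'$ with $\delta\in\mathbb D_N$ and $h'\in H$. Since $h$ is pure, $\delta$ fixes $N$, so $\delta\in\{1,s_{[1,N-1]}\}\subset H$. Thus $h$ is the image of some $g\in PJ_{N-1}$. By (F4), $g$ acts trivially on all tensor products of type $A$ crystals. Theorem A gives $g=1$. ∎

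*Proof of Theorem C.* We use the following theorem of Kamnitzer and Tingley [KT, §9]. Let $(\mathcal L,A)$ and $(\mathcal M,B)$ be crystal bases of finite-dimensional $U_q(\mathfrak g)$-modules. Then Drinfeld's commutor $\mathrm{Flip}\circ R(R^{\mathrm{op}}R)^{-1/2}$ maps $\mathcal L\otimes\mathcal M$ onto $\mathcal M\otimes\mathcal L$. On each element of $A\otimes B$ it induces the crystal commutor, up to sign.

Let $1\ne g\in PJ_n$, and choose $m$ and $\lambda_1,\dots,\lambda_n$ by Theorem A. The action of $g$ is a composite of commutors. By the quoted theorem, $g$ therefore acts nontrivially on the $U_q(\mathfrak{sl}_m)$-module $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$.

Extend scalars to $\mathbb C((\hbar))$ by setting $q=e^\hbar$. On the standard $\mathbb C[[\hbar]]$-forms of the modules, $R$ and $(R^{\mathrm{op}}R)^{-1/2}$ are congruent to $1$ modulo $\hbar$. So both $PJ_n$ and the pure braid group act through
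$$G=1+\hbar\,\mathrm{Mat}_d(\mathbb C[[\hbar]]),$$
where $d$ is the dimension of the module. The reduction of $G$ modulo $\hbar^k$ is a unipotent group in characteristic zero, hence is torsion-free nilpotent. For large $k$, the element $g$ survives in it. This proves residual torsion-free nilpotence.

Since $G$ is prounipotent, the representation of the pure braid group extends to its completion. Square roots in $G$ are unique, so $\Xi_n(g)$ acts in this representation as $g$ acts through Drinfeld's commutor. Hence $\Xi_n(g)\ne1$. As $\Xi_n$ respects permutations, it is injective on all of $J_n$.

Finally, residually torsion-free nilpotent groups are bi-orderable. Finitely generated ones, such as $PJ_n$, are residually finite $p$-groups for every prime $p$ [Gr]. ∎

The question in [KT] also concerns the group algebra. There are no universal linear relations either.

**Corollary 7.1.** No nonzero element of $\mathbb C[J_n]$ acts as zero on the linear span of $B^{\otimes n}$ for all crystals $B$ of all semisimple Lie algebras.

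*Proof.* Let $g_1,\dots,g_k\in J_n$ be distinct. For each pair $i<j$, Theorem A gives a type $A$ crystal $B_{ij}$ and an element $x_{ij}\in B_{ij}^{\otimes n}$ with $g_ix_{ij}\ne g_jx_{ij}$. The product $B=\prod B_{ij}$ is a crystal for the direct sum of the corresponding Lie algebras, and $J_n$ acts coordinatewise on $B^{\otimes n}$. The images of $x=(x_{ij})$ under $g_1,\dots,g_k$ are distinct, hence linearly independent. ∎
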